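# The projective cover of a transformation module by averaging a point stabilizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg computed, in characteristic zero, the projective cover of the transformation module of a finite transitive monoid of total or partial maps. We prove his theorem in full from the definitions, treating both cases at once. The cover is generated by an explicit idempotent, the average of a point stabilizer. No simple modules, radicals or complete reducibility are needed. The construction also determines the characteristics in which the theorem holds and gives a combinatorial basis of the cover.

## 1. The theorem

Maps act on the right, and modules are right modules. A *projective cover* of a module $V$ is a surjection $P\to V$, with $P$ projective, such that no proper submodule of $P$ maps onto $V$.

Let $M$ be a monoid of total or partial maps of a finite nonempty set $\Omega$, and let $K$ be a field. The *transformation module* is $V=K\Omega$, where $\omega m=0$ if $m$ is undefined at $\omega$.

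If $M$ contains the empty map $z$, put $A=KM/Kz$. Otherwise put $A=KM$. Then $V$ is an $A$-module. In both cases $A$ is a projective $KM$-module, since $KM/Kz\cong(1-z)KM$.

We assume throughout that:

* $I$ is an ideal of $M$, minimal among the ideals containing a nonempty map;
* $e\in I$ is a nonempty idempotent whose image $X=\Omega e$ satisfies $XM=\Omega$.

Let $G$ be the group of units of $eMe$. Define the induced module and its natural map by
$$L=KX\otimes_{KG}eA,\qquad \varphi\colon L\to V,\quad v\otimes a\mapsto va .$$

**Theorem 1.** *If $K$ has characteristic zero, then $\varphi$ is a projective cover of the $KM$-module $V$.*

This contains both cases of Steinberg's projective cover theorem [1, Theorems 9.7 and 9.9, arXiv numbering].

**(T)** The maps are total, $I$ is the minimal ideal, and $\Omega eM=\Omega$. This includes every transitive monoid of total maps.

**(Z)** The monoid is $0$-transitive on $\Omega\cup\{0\}$: it fixes $0$, and $\omega M=\Omega\cup\{0\}$ for every $\omega\in\Omega$. Deleting $0$ makes $M$ a transitive monoid of partial maps. Here $I$ is the $0$-minimal ideal, and $XM=\Omega$ is automatic.

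The appendix checks that our conventions agree with those of [1].

## 2. Previous proofs and what is new

The final argument in [1] is short, but it rests on the following results:

1. the structure of $eMe$, derived from stability and a Schur lemma for $M$-sets (Propositions 3.3 and 4.5);
2. adjointness and exactness of induction and restriction (Proposition 8.1);
3. Green's theorem that a module induced from a simple module has a unique maximal submodule [2, 3];
4. a computation of the radical of every induced module, using item 3 and Maschke's theorem (Proposition 8.3);
5. projectivity of the modules induced from simple $KG$-modules, proved separately in the two cases (Propositions 9.1 and 9.5).

Later work on projective modules for monoids [4, 5] uses the same framework. I know of no simpler published proof of the theorem.

One can also deduce the theorem from the general theory of idempotents in algebras [6, 7]: if $V=VeA$, then inducing a projective cover of the $eAe$-module $Ve$ gives a projective cover of $V$. That route needs this general result, the structure of $eMe$, and Maschke's theorem.

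**The present proof** writes the cover down instead. If $M$ is transitive, fix $\alpha\in X$ and let $\eta$ be the average of the elements of $eMe$ that fix $\alpha$. The cover is
$$\eta A\to V,\qquad x\mapsto \alpha x .$$
The module $\eta A$ is projective because $\eta^2=\eta$. No proper submodule maps onto $V$ because, for $x\in\eta A$,
$$\alpha x=\alpha\quad\Longrightarrow\quad xe=\eta .$$
Items 2–5 are no longer needed, and item 1 becomes a count of image sizes.

The ingredients are classical. Step 1 below is a standard fact about minimal ideals [8], and representing a permutation module by a subgroup average is standard for groups. Testing a submodule by multiplying by $e$ is the usual device in the theory of idempotents, and [1] also uses that $\varphi$ is bijective on $Le$.

What is new is their combination into an explicit proof that invokes no theorem of semigroup theory or representation theory. To my knowledge, the two refinements in Section 4 are also new. They are not needed for Theorem 1.

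## 3. Proof of Theorem 1

**Step 1: $eAe=KG$.** Let $g\in eMe$ be nonempty. Minimality of $I$ gives $e\in MgM$, so $|\Omega g|\ge |X|$. Also $\Omega g=Xg\subseteq X$, so $g$ permutes $X$. Some positive power $g^k$ therefore fixes $X$ pointwise, and $g^k=eg^k=e$. Hence $g\in G$.

**Step 2: a projective module mapping onto $V$.** Let $\alpha_1,\dots,\alpha_t$ represent the orbits of $G$ on $X$, and let $H_i\le G$ be the stabilizer of $\alpha_i$. Put
$$\eta_i=\frac1{|H_i|}\sum_{h\in H_i}h,\qquad P=\bigoplus_{i=1}^t\eta_iA,\qquad \pi\colon P\to V,\quad (x_i)\mapsto\sum_i\alpha_ix_i .$$
Since $\eta_ih=\eta_i$ for $h\in H_i$, each $\eta_i$ is idempotent. So $P$ is a direct summand of $A^t$ and is projective.

For $\beta=\alpha_ig\in X$ with $g\in G$, let $\hat\beta\in P$ be the element $\eta_ig$ of the $i$th summand. It is well defined because $\beta$ determines the coset $H_ig$. The elements $\hat\beta$ generate $P$, and $\pi(\hat\beta)=\beta$. As $XM=\Omega$, the map $\pi$ is onto.

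**Step 3: no proper submodule maps onto $V$.** By Step 1, $\eta_iAe=\eta_ieAe=\eta_iKG$. So the elements $\hat\gamma$, for $\gamma\in X$, span $Pe$.

Suppose that a submodule $Q\subseteq P$ maps onto $V$. Given $\beta\in X$, choose $x\in Q$ with $\pi(x)=\beta$, and write $xe=\sum_\gamma c_\gamma\hat\gamma$. Applying $\pi$ gives $\beta=\sum_\gamma c_\gamma\gamma$. Hence $\hat\beta=xe\in Q$. Thus $Q=P$, and $\pi$ is a projective cover.

**Step 4: $\pi$ is the natural map.** Define module homomorphisms
$$\sigma\colon P\to L,\quad (x_i)\mapsto\sum_i\alpha_i\otimes x_i,\qquad\qquad \tau\colon L\to P,\quad \beta\otimes a\mapsto\hat\beta a .$$
The second is well defined because $\widehat{\beta g}=\hat\beta g$ for $g\in G$. They are mutually inverse, since $\eta_ix_i=x_i$ and $\alpha_i\otimes\eta_iga=\alpha_ig\otimes a$. Finally, $\varphi\sigma=\pi$. ∎

If $M$ is transitive then $t=1$, because $\alpha m=\beta$ with $\alpha,\beta\in X$ implies $\alpha(eme)=\beta$. This gives the form of the cover stated in Section 2.

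## 4. Two refinements

The proof divides only by the numbers $|H_i|$. These divisions are necessary.

**Proposition 2.** *Over an arbitrary field $K$, the map $\varphi$ is a projective cover if and only if every $|H_i|$ is nonzero in $K$.*

*Proof.* Section 3 proves sufficiency. Conversely, suppose that $L$ is projective. Then the surjection
$$(eA)^t\to L,\qquad (x_j)\mapsto\sum_j\alpha_j\otimes x_j,$$
has a module section $s$. Fix $i$ and write $s(\alpha_i\otimes e)=(y_j)$, so that $\sum_j\alpha_jy_j=\alpha_i$.

The element $\alpha_i\otimes e$ is fixed by $H_i$, hence so is each $y_j$. In particular $y_j=y_je\in KG$, by Step 1, which holds over any field. Moreover, all elements of $H_i$ have the same coefficient $c$ in $y_i$. Comparing coefficients of $\alpha_i$ in $\sum_j\alpha_jy_j=\alpha_i$ gives $|H_i|c=1$. ∎

For example, if $G$ acts freely on $X$, the theorem holds over every field, even when $KG$ is not semisimple.

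Next, let $\mathcal Y$ be the family of nonempty sets $Xm$ with $m\in M$. A *flag* is a pair $(\omega,Y)$ with $\omega\in Y\in\mathcal Y$.

**Proposition 3.** *Assume (T) or (Z), and suppose that every $|H_i|$ is nonzero in $K$. Then $P$ has a basis indexed by the flags, in which*
$$(\omega,Y)m=(\omega m,Ym),\qquad \pi(\omega,Y)=\omega .$$
*The product is $0$ when $\omega m$ is undefined. In particular $\dim P=|X|\,|\mathcal Y|$, and $V$ is projective if and only if $\mathcal Y$ is a partition of $\Omega$.*

*Proof.* Let $R$ be the set of nonempty elements of $eM$, and let $h\in R$. Some product $hme$ is nonempty: take $m=1$ in case (T), and use transitivity in case (Z). By Step 1 this product lies in $G$, so $hu=e$ for some $u\in M$. Therefore $h$ is defined and injective on $X$, and $uh$ fixes $Xh$ pointwise.

The vectors $\hat\beta h$, for $\beta\in X$ and $h\in R$, span $P$. Those in the $i$th summand are the averages of the orbits of $H_i$ acting on the left of $R$. Distinct orbits are disjoint, so the distinct vectors $\hat\beta h$ form a basis.

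Assign to $\hat\beta h$ the flag $(\beta h,Xh)$. This depends only on the vector, because $\beta h=\pi(\hat\beta h)$ and $Xh$ is the common image of the maps in its support. Every flag arises in this way.

For injectivity, suppose that $(\beta h,Xh)=(\gamma k,Xk)$, and choose $u$ with $hu=e$. Then $k=kuh=gh$, where $g=kue\in G$. From $\gamma gh=\beta h$ we get $\gamma g=\beta$. Hence $\hat\gamma k=\hat\gamma gh=\hat\beta h$.

The formulas for the action, for $\pi$ and for the dimension now follow. A projective cover of $V$ is an isomorphism exactly when $V$ is projective. Here that happens exactly when each point lies in a unique member of $\mathcal Y$. ∎

**Example.** Let $M$ consist of all edge-preserving self-maps of a finite connected bipartite graph with at least one edge. Let $e$ be the retraction onto an edge. Then $G$ has order two and acts freely on that edge, and $\mathcal Y$ is the edge set. So, over every field, the projective cover of the vertex module is the module of oriented edges, with each oriented edge mapped to its initial vertex.

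## Appendix: agreement with the statement in [1]

*The data in case (Z) exist.* If $\omega\in\Omega m$ and $n$ is undefined at $\omega$, then $|\Omega mn|<|\Omega m|$. Repeating this shows that $z\in M$, so our condition on $I$ says that $I$ is $0$-minimal. For a nonempty $m\in I$, transitivity gives $n$ such that $mn$ fixes a point. The idempotent power of $mn$ is then a nonempty idempotent of $I$.

*The induced modules agree.* In [1], induction is tensoring with $e(KM/KI_e)$, where $I_e=\{m:e\notin MmM\}$. By minimality of $I$, the set $eM\cap I_e$ is $\{z\}$ if $z\in M$ and is empty otherwise. So this bimodule is $eA$.

*The definition of a cover is met.* The definition in [1] asks that $\ker\varphi$ lie in every maximal submodule $Q$ of $L$. If it did not, then $Q+\ker\varphi=L$, and $Q$ would map onto $V$.

*The semisimple case.* Theorem 9.9 of [1] adds that $L\cong V$ when $KM$ is semisimple. In that case $\varphi$ has a section. Its image maps onto $V$, so it is all of $L$.

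## References

1. B. Steinberg, *A theory of transformation monoids: combinatorics and representation theory*, Electron. J. Combin. 17 (2010), #R164; arXiv:1004.2982.
2. J. A. Green, *Polynomial representations of $GL_n$*, Lecture Notes in Math. 830, Springer, 1980, Chapter 6.
3. O. Ganyushkin, V. Mazorchuk and B. Steinberg, *On the irreducible representations of a finite semigroup*, Proc. Amer. Math. Soc. 137 (2009), 3585–3592.
4. S. Margolis and B. Steinberg, *Projective indecomposable modules and quivers for monoid algebras*, arXiv:1706.05425.
5. B. Steinberg, *The modular representation theory of monoids*, arXiv:2305.08251.
6. M. Auslander, *Representation theory of Artin algebras I*, Comm. Algebra 1 (1974), 177–268.
7. M. Auslander, M. I. Platzeck and G. Todorov, *Homological theory of idempotent ideals*, Trans. Amer. Math. Soc. 332 (1992), 667–692.
8. A. H. Clifford and G. B. Preston, *The algebraic theory of semigroups, Vol. I*, Amer. Math. Soc., 1961.
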